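\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}
\usepackage{hyperref}

\newcommand{\agents}{\mathbb{A}}
\newcommand{\vset}{\overline{V}}
\newcommand{\val}{\mathtt{V}}
\newcommand{\simpl}{\mathtt{R}}
\newcommand{\lft}{\mathtt{l}}
\newcommand{\rgt}{\mathtt{r}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\len}{\operatorname{len}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cond}{\mathrm{cond}}

\begin{document}
\title{Verifying Cake-Cutting, More Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A cake-cutting protocol is envy-free if, whatever the agents like, none of them
ends up wanting someone else's share. Bertram, Lai, and Hsu proved that a
protocol written in the language Slice is envy-free exactly when an explicit
formula of linear real arithmetic is valid. Their proof exchanges the agents'
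valuations for piecewise uniform ones, replays the execution, and carries the
conclusion back.

We give a short, self-contained proof in which nothing is replayed. The marks of
an execution cut the cake into cells, and the linear formula can be read as
speaking about the original values of these cells, all multiplied by one
positive number. Slice's comparisons are homogeneous, so they cannot detect this
factor. Both directions of the theorem follow from this observation. The proof
also covers properties other than envy-freeness, for which we show that the
formula needs one more inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How can a computer certify that a cake will be shared fairly, without being told
what anyone likes? A \emph{cake-cutting protocol} questions a group of agents
about a divisible good and then hands each of them a share. It is
\emph{envy-free} if all agents always value their own share at least as highly
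as any other. This is a claim about all possible preferences, and for protocols
like the four-agent one of Aziz and Mackenzie~\cite{AM} it is laborious to check
by hand.

\paragraph{Reducing envy-freeness to arithmetic.}
Bertram, Levinson, and Hsu~\cite{slice} designed the language Slice, in which
protocols compile to logical constraints. These constraints still mention the
agents' \emph{valuations}, which are unknown functions. The main theorem of
Bertram, Lai, and Hsu~\cite[Section~5.3]{BLH} removes the functions: a Slice
protocol is envy-free if and only if a certain formula of linear real arithmetic
is valid. This makes envy-freeness decidable, and it allowed them to verify a
four-agent protocol automatically.

The only proof we know of is theirs, and it works by replication. Given an
execution, it builds piecewise uniform valuations that agree with the true ones
between all points of the execution. It then shows that the execution can be
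replayed with the new valuations, that the linear formula describes them
correctly, and that the conclusion transfers back. Along the way it must track
the points occurring in an evaluation derivation, and deal separately with marks
that land on the same point.

\paragraph{Our work: scaling in place of replication.}
We prove the same theorem, about the same formula, without these steps. The
marks of an execution divide the cake into cells $I_1,\dots,I_n$. For each agent
$a$ and cell $I_i$, the linear formula uses a \emph{width} $w_{a,i}$ in place of
the value $V_a(I_i)$. Our proof rests on the equation
\[
  w_{a,i}=\lambda\cdot V_a(I_i),
\]
where $\lambda>0$ depends on neither $a$ nor $i$. When it holds, passing to the
linear formula multiplies both sides of every comparison of values by $\lambda$,
so no truth value changes. Moreover, the equation can be solved for either side.
Given valuations, take $\lambda$ small enough that the widths fit in their
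cells; given widths, normalize them. Where two marks coincide, the equation just
reads $0=0$.

We assume no result from~\cite{BLH} or~\cite{slice}. In particular, we reprove
the correctness of Slice's constraints, which takes a single induction. Our
argument applies to other properties as well, and it shows that the
generalization stated in the appendix of~\cite{BLH} needs a small correction.
The theorem about envy-freeness needs none.

\paragraph{Outline.}
We first recall the model (Section~\ref{sec:model}), the language
(Section~\ref{sec:lang}), and its constraints (Section~\ref{sec:constraints}).
The scaling argument and the main theorem come next
(Section~\ref{sec:scaling}), followed by a comparison with earlier work
(Section~\ref{sec:rw}). The induction for the constraints is in the appendix.

\section{Cake-Cutting Preliminaries}
\label{sec:model}

We recall only what the proof needs; Procaccia~\cite{Pro} surveys the area.

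The cake is $[0,1]$, and $\agents$ is a finite nonempty set of agents. We read
$[r,r']$ as $\{s\mid r\le s\le r'\}$, which is empty if $r>r'$. A \emph{piece}
is a finite union of closed intervals in the cake. Two pieces are
\emph{disjoint} if they have only finitely many points in common.

A \emph{valuation} $V$ assigns a nonnegative number to each piece. It is
additive on disjoint pieces, monotone, continuous in the endpoints of an
interval, and normalized by $V([0,1])=1$. A finite set is disjoint from itself,
so additivity gives it value $0$. For example, every piece $Q$ of positive
length defines a valuation
\begin{equation}
  P\mapsto \len(P\cap Q)/\len(Q),
  \label{eq:pu}
\end{equation}
and such valuations are called \emph{piecewise uniform}. A \emph{valuation set}
is a tuple $\vset=(V_a)_{a\in\agents}$ of valuations.

Protocols learn about $\vset$ through the two queries of Robertson and
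Webb~\cite{RW}. An \emph{eval} query asks for $V_a(P)$. A \emph{mark} query asks
for a point $r$ of the cake at which $V_a([\ell,r])$ equals a given target; if
there are several, any of them may be returned.

\section{Language}
\label{sec:lang}

This section and the next restate the definitions of~\cite{BLH}. We present them
differently in one respect: all constructs that evaluate their arguments and
then act on the results are collected in one table, so that they can be treated
together.

\subsection{Syntax and types}

The \emph{values} are Booleans (of type $\kw{Bool}$), points of the cake
($\kw{Point}$), intervals $[r,r']$ with $r\le r'$ ($\kw{Intvl}$), finite lists
of possibly overlapping intervals ($\kw{Piece}$), formal sums
$\sum_i r_i\cdot V_{a_i}(P_i)$ with real $r_i$ and intervals or pieces $P_i$
($\kw{Vltn}$), and tuples of values (product types). A one-element tuple is
identified with its entry. Intervals and pieces also have \emph{read-only}
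copies, which we write with a bar, as we do their types. The bar acts on tuples
componentwise and fixes all other values. \emph{Expressions} are given by
\begin{align*}
  e ::={}& x \mid g(e_1,\dots,e_k)
     \mid \kw{if}\ e_1\ \kw{then}\ e_2\ \kw{else}\ e_3\\
   &\mid \kw{let}\ x_1,\dots,x_k=\kw{split}\ e_1\ \kw{in}\ e_2,
\end{align*}
where $g$ is a \emph{primitive} from Table~\ref{tab:prim}. A split binds $x_i$
to the $i$th component of $e_1$, and a second variable $\overline{x_i}$ to the
read-only copy of that component.

\begin{table}[t]
\centering\small
\caption{The primitives, applied to arguments $t_1,\dots,t_k$. Here $\lft$ and
$\rgt$ give the endpoints of an interval, $\cup$ lists intervals into a piece,
and $\val_a$ stands for agent $a$'s valuation. A blank condition is
$\kw{true}$.}
\label{tab:prim}
\begin{tabular}{@{}llll@{}}
\toprule
Primitive $g$ & Type & Result $\res_g$ & Condition $\cond_g$\\
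\midrule
a value $v$ & that of $v$ & $v$ & \\
$\kw{cake}$ & $\kw{Intvl}$ & $[0,1]$ & \\
tuple & $\tau_1,\dots,\tau_k\to\tau_1\times\dots\times\tau_k$
  & $(t_1,\dots,t_k)$ & \\
$o\in\mathcal O$ & that of $o$ & $o(t_1,\dots,t_k)$ & \\
$\kw{piece}$ & $\kw{Intvl},\dots,\kw{Intvl}\to\kw{Piece}$
  & $\cup(t_1,\dots,t_k)$ & \\
$\kw{divide}$ & $\kw{Intvl},\kw{Point}\to\kw{Intvl}\times\kw{Intvl}$
  & $([\lft t_1,t_2],[t_2,\rgt t_1])$ & $\lft t_1\le t_2\le\rgt t_1$\\
$\kw{eval}_a$ & $\overline{\kw{Intvl}}$ or $\overline{\kw{Piece}}\to\kw{Vltn}$
  & $\val_a(t_1)$ & \\
$\kw{mark}_a^y$ & $\overline{\kw{Intvl}},\kw{Vltn}\to\kw{Point}$
  & $y$ & $\val_a([\lft t_1,y])=t_2$\\
\bottomrule
\end{tabular}
\end{table}

The operations $\mathcal O$ are those for which the theorem of~\cite{BLH} is
stated: Boolean connectives, addition and multiplication by a real constant on
$\kw{Vltn}$, and comparisons ($\ge$ and $=$) of two points or of two
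$\kw{Vltn}$ values.\footnote{The appendix of~\cite{BLH} also compares affine
combinations of the coordinates of points. These comparisons involve no
valuation. Since we never move a point, they can be treated like comparisons of
points throughout.} Note that $\kw{Vltn}$ values have no constant term: a target
of one half is written as half the value of the cake.

Primitives are typed as in the table, and conditionals and splits as usual. An
expression is \emph{well-formed} if it is closed and well-typed, mentions no
points or endpoints other than $0$ and $1$, and gives each mark its own label
$y$ from a set $\mathcal Y$ of variables. To keep shares from overlapping,
\cite{BLH} further imposes an affine discipline on variables and a disjointness
condition on expressions. We need neither.

\subsection{Semantics}

For a valuation set $\vset$, the relation $e\Downarrow_{\vset}v$ is defined as
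follows.
\begin{itemize}
\item To evaluate $g(e_1,\dots,e_k)$, evaluate the arguments to values
  $v_1,\dots,v_k$ of the required types, check $\cond_g(v_1,\dots,v_k)$, and
  return $\res_g(v_1,\dots,v_k)$. Formal sums are compared through the numbers
  they give under $\vset$. For a mark, $y$ may be any point of the cake that
  meets the condition.
\item To evaluate a conditional, evaluate the guard and then the branch it
  selects.
\item To evaluate a split, evaluate $e_1$ to $(v_1,\dots,v_k)$, and then
  evaluate $e_2$ with $v_i$ substituted for $x_i$ and $\overline{v_i}$ for
  $\overline{x_i}$.
\end{itemize}
Thus an expression may have several results, or none. We write $|v|$ for $v$
with its bars removed and its formal sums evaluated under $\vset$.

\begin{remark}
As in~\cite{BLH}, the condition on a mark is only an equation. An answer to the
left of $\lft t_1$ gives an empty interval, of value $0$, which is also how the
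linear formula of~\cite{BLH} treats it. One may prefer to require
$\lft t_1\le y$ or $y\le\rgt t_1$ as well. Adding these to Table~\ref{tab:prim}
changes the semantics and the constraints together, and all our proofs go
through unchanged.
\end{remark}

\section{Constraints}
\label{sec:constraints}

\paragraph{Paths.}
The finite set $B(e)$ of \emph{paths} of $e$ is defined recursively. The paths
of $\kw{if}\ e_1\ \kw{then}\ e_2\ \kw{else}\ e_3$ are
$\kw{assert}\ b_1\ \kw{in}\ b_2$ and $\kw{assert}\ \neg b_1\ \kw{in}\ b_3$, for
all $b_i\in B(e_i)$. A path of any other expression is obtained by replacing
each immediate subexpression with one of its paths.

\paragraph{Terms and formulas.}
Logical \emph{terms} are sorted by the types without bars. They are built from
variables, point and Boolean constants, tuples, projections $\pi_i$, the symbols
$[\cdot,\cdot]$, $\lft$, $\rgt$, $\cup$, $\val_a$, and the operations
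$\mathcal O$. Labels $y\in\mathcal Y$ are variables of sort $\kw{Point}$, and a
value becomes a term when its bars are dropped. A \emph{formula} is a term of
sort $\kw{Bool}$.

A valuation set $\vset$ and an assignment $\mu$ to the variables give each term
$t$ its evident meaning $\sem{t}_{\vset}^{\mu}$. An interval term denotes a pair
of points and a piece term a list of pairs, while $\val_a(t)$ denotes the value
under $V_a$ of the part of the cake that $t$ covers. We write
$\vset,\mu\vDash f$ if the formula $f$ is true.

\paragraph{Properties.}
A \emph{property} of $e$ is a formula $F(x)$ that mentions no points other than
$0$ and $1$, and whose only variable $x$ has the sort of $e$. We write
$e\vDash F$ if, for every $\vset$ and every $v$ with $e\Downarrow_{\vset}v$, the
formula $F$ holds of $|v|$ under $\vset$. For $e:\kw{Piece}^{\agents}$,
envy-freeness is the property
\[
  E(x)\triangleq\bigwedge_{a,a'\in\agents}\val_a(\pi_a x)\ge\val_a(\pi_{a'}x).
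\]

\paragraph{Constraints.}
Each path $b$ has a term $\rho(b)$ describing its result, and a formula $c(b)$,
its \emph{constraint}, describing when it can be taken:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 b & \rho(b) & c(b)\\ \hline
 x & x & \kw{true}\\
 g(b_1,\dots,b_k) & \res_g(\vec\rho\,)
   & \cond_g(\vec\rho\,)\wedge\bigwedge_i c(b_i)\\
 \kw{assert}\ b_1\ \kw{in}\ b_2 & \rho(b_2)
   & \rho(b_1)\wedge c(b_1)\wedge c(b_2)\\
 \kw{let}\ x_1,\dots,x_k=\kw{split}\ b_1\ \kw{in}\ b_2 & \rho(b_2)\theta
   & c(b_1)\wedge c(b_2)\theta
\end{array}
\]
Here $\vec\rho=(\rho(b_1),\dots,\rho(b_k))$, and the substitution $\theta$
replaces both $x_i$ and $\overline{x_i}$ by $\pi_i\rho(b_1)$, or by $\rho(b_1)$
itself if $k=1$. Every clause respects sorts. So if $b$ is a path of a
well-formed expression, then $\rho(b)$ and $c(b)$ are well-sorted, their only
point constants are $0$ and $1$, and their variables lie in the set
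$\mathcal Y_b$ of labels in $b$.

\begin{example}
\label{ex:cc}
In Cut-Choose, agent 1 halves the cake with a mark labelled $y$, and agent 2
picks a half. On the path $b$ where agent 2 picks the left half, $\rho(b)$
amounts to $(\cup([y,1]),\cup([0,y]))$, and $c(b)$ to
\[
  \val_1([0,y])=\tfrac12\cdot\val_1([0,1])\ \wedge\ 0\le y\le1\ \wedge\
  \val_2([0,y])\ge\val_2([y,1]).
\]
\end{example}

The constraints describe the results of a protocol exactly.

\begin{theorem}
\label{thm:constraints}
For every well-formed $e$ and every valuation set $\vset$,
\[
  \{\,|v| \mid e\Downarrow_{\vset}v\,\}
  =\{\,\sem{\rho(b)}_{\vset}^{\mu}\mid b\in B(e),\ \mu:\mathcal Y\to[0,1],\
     \vset,\mu\vDash c(b)\,\}.
\]
\end{theorem}

The proof, given in the appendix, is one induction on $e$. It is the only place
where we reason about evaluation.

\section{Reduction by Scaling}
\label{sec:scaling}

We now define the linear formula of~\cite{BLH}, show that it is a rescaling of
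the constraints, and deduce the main theorem. Throughout, $Y$ is a finite subset
of $\mathcal Y$.

\subsection{Piecewise uniform replacement}

The \emph{simplification} $\simpl(t)$ of a term is obtained by rewriting, from
the leaves upward,
\[
  \pi_i(t_1,\dots,t_k)\to t_i,\qquad \lft[s,s']\to s,\qquad \rgt[s,s']\to s'.
\]
Call a term \emph{simplified over $Y$} if it contains none of $\pi_i,\lft,\rgt$,
and its variables and point constants all lie in $Y\cup\{0,1\}$. Since no
operation in $\mathcal O$ returns a point, an interval, a piece, or a tuple,
such terms have the following shapes. A point is an element of $Y\cup\{0,1\}$,
an interval is a pair $[s,s']$ of these, a piece is a union $\cup(\dots)$ of
such intervals, and a term of product sort is an explicit tuple. A formula is a
Boolean combination of comparisons, each either between two points or between
two linear combinations of terms $\val_a(t)$.

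\begin{lemma}
\label{lem:simpl}
If the variables and point constants of $t$ lie in $Y\cup\{0,1\}$, then
$\simpl(t)$ is simplified over $Y$ and has the same meaning as $t$.
\end{lemma}

\begin{proof}
Each rewrite preserves meaning. By induction, the argument of $\pi_i$, $\lft$,
or $\rgt$ is simplified by the time we reach that symbol. It is then an explicit
tuple or interval, so a rewrite applies and returns a simplified term. \qed
\end{proof}

The next step removes the symbols $\val_a$, using a new real variable $z_{a,y}$
for each $a\in\agents$ and $y\in Y\cup\{1\}$. From here on, points are also
treated as real numbers.

\begin{definition}
A \emph{piecewise uniform replacement} on $Y$ is a total order $S$ on
$Y\cup\{0,1\}$ of the form $0=y_0<_S y_1<_S\dots<_S y_n=1$. Its \emph{widths}
and \emph{totals} are the terms
\[
  w_{a,i}\triangleq y_i-z_{a,y_i}\quad(1\le i\le n),\qquad
  T_a\triangleq\sum_{i=1}^n w_{a,i}.
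\]
For $t=[y_j,y_k]$ let $S|_t\triangleq\{i\mid j<i\le k\}$, and for
$t=\cup(t_1,\dots,t_m)$ let $S|_t\triangleq S|_{t_1}\cup\dots\cup S|_{t_m}$. If
$f$ is a formula simplified over $Y$, then $S(f)$ is obtained by replacing each
term $\val_a(t)$ with $\sum_{i\in S|_t}w_{a,i}$. Finally,
\[
  \psi(S)\triangleq\bigwedge_{a,i}\,(y_{i-1}\le z_{a,y_i}\le y_i)\ \wedge\
  \bigwedge_{a,a'}\,(T_a=T_{a'}).
\]
\end{definition}

The version of $\psi(S)$ printed in~\cite{BLH} also has variables $z_{a,0}$,
which it forces to be $0$; we omit them. Since $\psi(S)$ makes all totals equal,
we write $T$ for any one of them. Both $S(f)$ and $\psi(S)$ are formulas of
linear real arithmetic.

\subsection{Replacement is scaling}

Suppose an assignment $\mu$ satisfies $0=\mu(y_0)\le\dots\le\mu(y_n)=1$. Then we
say that $\mu$ is \emph{sorted by $S$}, and we call the intervals
$I_i\triangleq[\mu(y_{i-1}),\mu(y_i)]$ its \emph{cells}. The cells cover the
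cake and are pairwise disjoint, though some may be single points.

\begin{lemma}[Scaling]
\label{lem:scale}
Let $\mu$ be sorted by $S$, let $\vset$ be a valuation set, and suppose that for
some $\lambda>0$,
\begin{equation}
  \mu(w_{a,i})=\lambda\cdot V_a(I_i)\qquad\text{for all $a$ and $i$.}
  \label{eq:scale}
\end{equation}
Then every formula $f$ simplified over $Y$ satisfies\/
$\vset,\mu\vDash f\iff\mu\vDash S(f)$.
\end{lemma}

\begin{proof}
The interval $[y_j,y_k]$ covers exactly the cells $I_i$ with $j<i\le k$ if
$j<k$, and at most one point otherwise. So any interval or piece term $t$ in $f$
covers the cells $I_i$ with $i\in S|_t$, together with finitely many points. By
additivity,
\[
  \sum_{i\in S|_t}\mu(w_{a,i})
  =\lambda\sum_{i\in S|_t}V_a(I_i)
  =\lambda\cdot\sem{\val_a(t)}_{\vset}^{\mu}.
\]
Hence $S$ multiplies both sides of each comparison of values by $\lambda$. It
leaves comparisons of points alone, so every comparison in $f$ keeps its truth
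value. \qed
\end{proof}

It remains to solve Equation~\eqref{eq:scale}, once for each side.

\begin{theorem}
\label{thm:formula}
For a formula $f$ simplified over $Y$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\vset,\mu\vDash f$ for every valuation set $\vset$ and
  every $\mu:Y\to[0,1]$.
\item[\textup{(ii)}] For every replacement $S$ on $Y$, the formula
  $\psi(S)\wedge T>0\Rightarrow S(f)$ is valid over the reals.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Given $\vset$ and $\mu$, choose any $S$ that sorts $\mu$.
Let $\lambda$ be the least positive length of a cell, and extend $\mu$ by
\[
  \mu(z_{a,y_i})\triangleq\mu(y_i)-\lambda\cdot V_a(I_i),
\]
so that \eqref{eq:scale} holds. We have
$0\le\lambda\cdot V_a(I_i)\le\len(I_i)$, because a cell either has length at
least $\lambda$ or is a point of value $0$. Also
$\mu(T_a)=\lambda\sum_iV_a(I_i)=\lambda$ for every $a$. Thus $\mu$ satisfies
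$\psi(S)\wedge T>0$, and therefore $S(f)$. Lemma~\ref{lem:scale} gives
$\vset,\mu\vDash f$.

(i)$\Rightarrow$(ii). Let $\mu$ satisfy $\psi(S)\wedge T>0$, and put
$\lambda=\mu(T)$. Then $\mu$ is sorted by $S$, and
$[\mu(z_{a,y_i}),\mu(y_i)]$ is a subinterval of $I_i$ of length $\mu(w_{a,i})$.
For each $a$, the union $Q_a$ of these subintervals has length $\lambda$. Let
$V_a$ be the valuation that $Q_a$ defines by \eqref{eq:pu}. Then
$V_a(I_i)=\mu(w_{a,i})/\lambda$, which is \eqref{eq:scale}. Since
$\vset,\mu\vDash f$, Lemma~\ref{lem:scale} gives $\mu\vDash S(f)$. \qed
\end{proof}

\begin{example}
In Example~\ref{ex:cc}, suppose the mark is at $1/3$, and agents 1 and 2 value
the two cells at $(\frac12,\frac12)$ and $(\frac34,\frac14)$. The proof takes
$\lambda=1/3$, giving the widths $(\frac16,\frac16)$ and $(\frac14,\frac1{12})$.
These satisfy the replaced comparisons $w_{1,1}=\frac12(w_{1,1}+w_{1,2})$ and
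$w_{2,1}\ge w_{2,2}$, just as the values satisfy the original ones. \qed
\end{example}

\subsection{The main theorem}

Let $S_b$ be the finite set of replacements on $\mathcal Y_b$. Below, $\vDash$
without a left side means validity over the reals, so the variables $z_{a,y}$
are universally quantified too. Part~(a) is the main theorem of~\cite{BLH}.

\begin{theorem}
\label{thm:main}
Let $e$ be well-formed.
\begin{enumerate}
\item[\textup{(a)}] If $e$ has type $\kw{Piece}^{\agents}$, then $e\vDash E$ if
and only if
\begin{equation}
  \vDash\bigwedge_{b\in B(e)}\ \bigwedge_{S\in S_b}\forall\mathcal Y_b.\
  S\bigl(\simpl\bigl(c(b)\wedge\psi(S)\Rightarrow E(\rho(b))\bigr)\bigr).
  \label{eq:main}
\end{equation}
\item[\textup{(b)}] For $e$ of any type and any property $F$ of $e$, we have
$e\vDash F$ if and only if \eqref{eq:main} holds with $F$ in place of $E$ and
with $\psi(S)\wedge T>0$ in place of $\psi(S)$.
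\end{enumerate}
\end{theorem}

\begin{proof}
For (b), let $f_b=\simpl(c(b)\Rightarrow F(\rho(b)))$. By
Theorem~\ref{thm:constraints} and Lemma~\ref{lem:simpl}, $e\vDash F$ if and only
if each $f_b$ holds for all $\vset$ and all $\mu:\mathcal Y_b\to[0,1]$. By
Theorem~\ref{thm:formula}, this means that
$\psi(S)\wedge T>0\Rightarrow S(f_b)$ is valid for all $b\in B(e)$ and
$S\in S_b$. That is the stated condition, because $\simpl$ and $S$ commute with
the connectives and do not alter $\psi(S)$ or $T$.

For (a), we check that the premise $T>0$ can be dropped when $F=E$. If $\psi(S)$
holds and $T>0$ fails, then the widths are nonnegative and sum to $0$, so they
all vanish. Every conjunct of $S(\simpl(E(\rho(b))))$ then reads $0\ge0$, and
the implication holds anyway. \qed
\end{proof}

The appendix of~\cite{BLH} states part~(b) without the premise $T>0$. In general
it cannot be omitted.

\begin{example}
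Let $e=\kw{piece}(\kw{cake})$ and $F(x)=\neg(\val_a(x)\ge2\cdot\val_a(x))$. Then
$e\vDash F$, since the cake has value $1$. But setting every $z_{a',1}$ to $1$
satisfies the constraint and $\psi(S)$, while turning the conclusion into
$\neg(0\ge0)$. \qed
\end{example}

\begin{corollary}
Envy-freeness is decidable for well-formed protocols with rational coefficients.
\end{corollary}

\begin{proof}
Formula~\eqref{eq:main} is computable from $e$. It fails exactly when one of
finitely many systems of strict and non-strict rational linear inequalities has
a real solution, and Fourier--Motzkin elimination decides this~\cite{Sch}. \qed
\end{proof}

\begin{remark}
Replication now follows as a by-product. Take an execution under $\vset$ that
returns an allocation, with $b$ and $\mu$ as in Theorem~\ref{thm:constraints}.
The first half of the proof of Theorem~\ref{thm:formula} turns $\vset$ into
widths, and the second half turns these into a piecewise uniform valuation set
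$\overline U$. Both sets satisfy \eqref{eq:scale}, so $\overline U,\mu\vDash
c(b)$ by Lemmas~\ref{lem:simpl} and~\ref{lem:scale}. As $\simpl(\rho(b))$
mentions no valuation, Theorem~\ref{thm:constraints} shows that the protocol can
return the same allocation under $\overline U$.
\end{remark}

\section{Related \& Future Work}
\label{sec:rw}

\paragraph{Cake-cutting verification.}
Slice and its constraints originate in~\cite{slice}. The typed language, the
linear formula, and Theorem~\ref{thm:main}(a) are due to Bertram, Lai, and
Hsu~\cite{BLH}. Theorem~\ref{thm:constraints} is essentially their
characterization of the constraints. They derive it from type soundness,
substitution lemmas, and separate inductions for paths, soundness, and
completeness; fixing the answers to the marks in advance lets us merge these.
Lester~\cite{Les} takes another route to verification, showing that under
assumptions on a protocol's primitive operations, counterexamples can be found
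in bounded integer arithmetic. That result concerns a different encoding and
query model.

\paragraph{Piecewise uniform valuations.}
Kurokawa, Lai, and Procaccia~\cite[Theorem~1]{KLP} introduced the idea of
imitating arbitrary valuations by piecewise uniform ones, and~\cite{BLH} adapts
their construction. The numbers we assign to $z_{a,y}$ are the left endpoints in
that construction, for density $1/\lambda$. The valuations in the other half of
Theorem~\ref{thm:formula} are the witnesses used in~\cite{BLH}. Our contribution
is to observe that one equation, \eqref{eq:scale}, serves both halves and can be
imposed on the \emph{original} valuations. As a result, we do not need the
theorems of~\cite{BLH} on replaying derivations and transferring formulas, or
their lemmas locating the points of a derivation. Nor do we need agreeing and
``easily replaceable'' valuation sets, the four-part compatibility relation
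between replacements and valuations, or the bijection that selects one of
several coinciding marks.

\paragraph{Reasoning about measures and programs.}
Giving one unknown to each atom of a finite algebra of sets is a standard way to
decide linear constraints on a measure; see Fagin, Halpern, and
Megiddo~\cite{FHM}. Our cells play the part of the atoms. Likewise,
Theorem~\ref{thm:constraints} is an instance of the familiar correctness
property of symbolic execution~\cite{King}.

\paragraph{Conclusions and future work.}
The reduction of envy-freeness to linear arithmetic comes down to additivity and
homogeneity. We have left the formula unchanged, so we claim no gain in solving
time. The proof is now small enough that checking it in a proof assistant,
together with a constraint generator, seems a natural next step.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:constraints}}

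Fix $\vset$. Each evaluation rule evaluates a subexpression at most once, and
substitution inserts only values, which contain no marks. So a derivation
evaluates each mark at most once, and since the labels are distinct, its answers
can be recorded in an assignment $\mu:\mathcal Y\to[0,1]$. Write
$\Downarrow^\mu$ for evaluation in which the mark labelled $y$ must answer
$\mu(y)$. Then $e\Downarrow_{\vset}v$ if and only if $e\Downarrow^\mu v$ for
some $\mu$, so it suffices to prove the equality for each fixed $\mu$.

For the induction we allow $e$ to be open, of type $\tau$. Let $\sigma$ give
each free variable a value of its type. Write $\sem{t}_\sigma$ for the meaning
of $t$ when each label $y$ denotes $\mu(y)$ and each program variable $x$
denotes $|\sigma(x)|$. Call a path $b$ \emph{feasible} if $\sem{c(b)}_\sigma$ is
true. We show by induction on $e$, for all $\sigma$, that every result of
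$e\sigma$ has type $\tau$, and that
\begin{equation}
  \{\,|v|\mid e\sigma\Downarrow^\mu v\,\}
  =\{\,\sem{\rho(b)}_\sigma\mid b\in B(e)\text{ is feasible}\,\}.
  \label{eq:ind}
\end{equation}
The claim about types follows in each case directly from the induction
hypothesis and, for primitives, Table~\ref{tab:prim}. We verify \eqref{eq:ind}.

\paragraph{Variables.}
A value evaluates only to itself, so for $e=x$ both sides are $\{|\sigma(x)|\}$.

\paragraph{Primitives.}
Let $e=g(e_1,\dots,e_k)$, where $k\ge0$. By induction, the results $v_i$ of the
arguments have the required types, and the tuples $(|v_1|,\dots,|v_k|)$ are
exactly the tuples $(\sem{\rho(b_1)}_\sigma,\dots,\sem{\rho(b_k)}_\sigma)$ with
each $b_i\in B(e_i)$ feasible. Both sides of \eqref{eq:ind} are obtained from
this set of tuples by keeping those that satisfy $\cond_g$ and applying
$\res_g$. For a mark, both sides read $y$ as $\mu(y)$.

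\paragraph{Conditionals.}
Let $e=\kw{if}\ e_1\ \kw{then}\ e_2\ \kw{else}\ e_3$. By induction,
$e_1\sigma\Downarrow^\mu\kw{true}$ if and only if some $b_1\in B(e_1)$ makes
$\rho(b_1)\wedge c(b_1)$ true. With the induction hypothesis for $e_2$, this
shows that the results reached through the first branch are those given by the
feasible paths $\kw{assert}\ b_1\ \kw{in}\ b_2$. The second branch corresponds
in the same way to the paths $\kw{assert}\ \neg b_1\ \kw{in}\ b_3$.

\paragraph{Splits.}
Let $e=\kw{let}\ x_1,\dots,x_k=\kw{split}\ e_1\ \kw{in}\ e_2$. For a value
$u=(u_1,\dots,u_k)$, let $\sigma_u$ update $\sigma$ with $x_i\mapsto u_i$ and
$\overline{x_i}\mapsto\overline{u_i}$. Then $e\sigma\Downarrow^\mu v$ if and
only if $e_1\sigma\Downarrow^\mu u$ and $e_2\sigma_u\Downarrow^\mu v$ for some
$u$. By induction, these $u$ have the right type, and the corresponding $|u|$
are exactly the $\sem{\rho(b_1)}_\sigma$ for feasible $b_1\in B(e_1)$.

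Suppose $|u|=\sem{\rho(b_1)}_\sigma$, and let $\theta$ be the substitution
defined from $b_1$. Then $\sem{t}_{\sigma_u}=\sem{t\theta}_\sigma$ for every
term $t$, because both sides read $x_i$ and $\overline{x_i}$ as $|u_i|$. So the
induction hypothesis for $e_2$ and $\sigma_u$ gives
\[
  \{\,|v|\mid e_2\sigma_u\Downarrow^\mu v\,\}
  =\{\,\sem{\rho(b_2)\theta}_\sigma\mid b_2\in B(e_2),\
     \sem{c(b_2)\theta}_\sigma\text{ is true}\,\}.
\]
Taking the union over $u$ on the left, and over feasible $b_1$ on the right,
gives \eqref{eq:ind}.

\medskip\noindent
For closed $e$, take $\sigma$ empty in \eqref{eq:ind}. The union over all $\mu$
is the theorem. \qed

\end{document}
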